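\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Drift on two-dimensional wreath products]{Sharp law of large numbers and fluctuations for the drift on two-dimensional wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the word length of a non-degenerate random walk on $\Z^2\wr F$, divided by $n/\log n$, to converge almost surely to a finite limit. The projected walk must be centered with finite variance, and the length of a step must have a finite $L\log L$-moment. The result holds for every non-trivial finite group $F$ and every finite generating set. It strengthens a theorem of Erschler and Zheng, which assumes a $(2+\epsilon)$-moment. For every generating set of $\Z^2\wr(\Z/2\Z)$, and still under weaker moment assumptions than theirs, we also determine the fluctuations. They have order $n/\log^2n$, and their limit is a negative multiple of the renormalized self-intersection local time of planar Brownian motion.
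\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which random walks on lamplighter groups over $\Z^2$ obey a strong law of large numbers at the scale $n/\log n$. We then find the size and the limiting distribution of the deviations of the word length from its mean.

Let $G$ be a group with a finite symmetric generating set $S$ and word length $l_S$. For a probability measure $\mu$ on $G$, write $X_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. The \emph{drift function} is $L_\mu(n)=\E[l_S(X_n)]$. The measure is \emph{non-degenerate} if every element of $G$ is a product of elements of its support. When the drift is sublinear, the subadditive ergodic theorem gives only $l_S(X_n)/n\to0$, and says nothing about the ratio $l_S(X_n)/L_\mu(n)$.

Our groups are the wreath products $G=\Z^2\wr F=(\oplus_{\Z^2}F)\rtimes\Z^2$, where $F$ is a non-trivial finite group. An element is a pair $g=(\bar g,f)$, made of a position $\bar g\in\Z^2$ and a finitely supported \emph{configuration} $f:\Z^2\to F$. The product is
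\[
(x,f)(y,h)=(x+y,f\cdot\tau_xh),\qquad \tau_xh=h(\cdot-x).
\]
We denote by $F_0\le G$ the copy of $F$ at the origin, and by $\bar\mu$ the projection of $\mu$ to $\Z^2$.

Random walks on such groups have been a source of examples since the work of Kaimanovich and Vershik \cite{KV}. For the drift on wreath products over $\Z^2$ see Erschler \cite{E}. The closest result to ours is that of Erschler and Zheng \cite[Theorem 1.1]{EZ}. They prove that if $F=\Z/2\Z$ and $\mu$ is centered, non-degenerate and has a finite $(2+\epsilon)$-moment, then $l_S(X_n)/(n/\log n)$ converges almost surely to a positive constant. They remark that their proof extends to symmetric walks with other finite lamp groups, provided $S$ is \emph{complete}: $(z,h)\in S$ implies $(-z,\tau_{-z}h)\in S$. They also point out the obstacle to removing each restriction. The exponent $2+\epsilon$ comes from a theorem of Flatto \cite{Fl} on rarely visited sites, and without completeness a path cannot always be reversed at the same cost.

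Limit laws for the word length are known over some other base groups. The base $\Z$ is treated in \cite[Section 6]{EZ}. Chaudkhari, Gorski and Silva \cite{CGS} prove a Gaussian central limit theorem when the base is acylindrically hyperbolic. In the plane, Le Gall \cite{LG} showed that the number of visited sites has non-Gaussian fluctuations, and Baccara and Ishak \cite{BI} recently extended this to the range thickened by a finite set. We know of no earlier fluctuation theorem for the word length on $\Z^2\wr F$.

To state our results, let $U$ be a field of independent uniform elements of $F$ indexed by $\Z^2$. Write $f|_A$ for the configuration equal to $f$ on $A$ and trivial elsewhere. The limit
\begin{equation}\label{eq:alpha}
\alpha_S=\lim_{r\to\infty}\alpha(r),\qquad
\alpha(r)=r^{-2}\,\E\bigl[l_S\bigl((0,U|_{\{0,\dots,r-1\}^2})\bigr)\bigr],
\end{equation}
exists and is positive (Lemma \ref{lem:alpha}).

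\begin{theorem}\label{thm:lln}
Let $F$ be a non-trivial finite group, $S$ a finite symmetric generating set of $G=\Z^2\wr F$, and $\mu$ a non-degenerate probability measure on $G$. Consider the condition
\begin{equation}\tag{M}\label{M}
\begin{gathered}
\bar\mu\text{ has mean zero and a finite covariance matrix }\Sigma,\\
\text{and}\quad\sum_{g\in G}l_S(g)\log(2+l_S(g))\,\mu(g)<\infty.
\end{gathered}
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{M} holds, then
\[
\lim_{n\to\infty}\frac{l_S(X_n)}{n/\log n}=2\pi\sqrt{\det\Sigma}\;\alpha_S
\quad\text{almost surely and in }L^1.
\]
\item[(ii)] If \eqref{M} fails, then $\limsup_{n\to\infty}l_S(X_n)/(n/\log n)=\infty$ almost surely.
\end{itemize}
\end{theorem}

In particular the law of large numbers holds for all centered non-degenerate measures with finite second moment. Neither completeness of $S$ nor commutativity of $F$ is needed.

Our second theorem gives the next order. Let $W$ be a standard planar Brownian motion, and let $\gamma$ be its renormalized self-intersection local time (see \cite{LG}). This non-Gaussian random variable is formally given by
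\[
\gamma=\iint_{0\le s<t\le1}\bigl(\delta_0(W_t-W_s)-\E[\delta_0(W_t-W_s)]\bigr)\,ds\,dt.
\]

\begin{theorem}\label{thm:clt}
In the setting of Theorem \ref{thm:lln}, assume that \eqref{M} holds and that $\sum_g l_S(g)\log^\beta(2+l_S(g))\mu(g)<\infty$ for some $\beta>4$. Assume also one of the following:
\begin{itemize}
\item[(a)] $F$ is abelian and $S$ is complete;
\item[(b)] $F$ is arbitrary and $S\subset\Z^2\cup F_0$.
\end{itemize}
Then, in distribution,
\[
\frac{l_S(X_n)-L_\mu(n)}{n/\log^2n}\ \Longrightarrow\ -4\pi^2\sqrt{\det\Sigma}\;\alpha_S\,\gamma.
\]
\end{theorem}

When $F=\Z/2\Z$ we have $(-z,\tau_{-z}h)=(z,h)^{-1}$, so (a) is automatic. Thus Theorem \ref{thm:clt} covers every walk and every word metric in \cite[Theorem 1.1]{EZ}. Combined with Theorem \ref{thm:lln}, it gives a limit which does not depend on $F$, $S$ or $\mu$:
\[
\log n\left(\frac{l_S(X_n)}{L_\mu(n)}-1\right)\ \Longrightarrow\ -2\pi\gamma.
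\]
We do not claim that the hypotheses of Theorem \ref{thm:clt} are optimal.

\begin{question}\label{q}
Does Theorem \ref{thm:clt} hold for all $F$ and $S$? Does it hold with $\beta=2$?
\end{question}

\subsection*{Plan of the proofs}

We keep the starting point of \cite{EZ}. One splits off from $\mu$ a component which randomizes the lamp under the walker, and compares the configuration with a uniform one on a F{\o}lner set.

The first new step, in Section \ref{sec:folner}, is that a uniform configuration on \emph{any} connected F{\o}lner set $A$ has length about $\alpha_S|A|$. In \cite{EZ} the lower bound is obtained by cutting an optimal path into pieces and uncrossing them. We leave the optimal path intact. If $A$ were cheaper per site than a square, then scattering translates of $A$ in a much larger square would make that square too cheap. This is a one-scale form of the quasi-tiling argument of Ornstein and Weiss \cite{OW}, with translates chosen at random as in Lindenstrauss \cite{Li}.

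In Section \ref{sec:resets} we enclose the range between the set $V_n$ of randomized sites and a connected set $T_n$ containing everything the walk has touched. The set $V_n$ is itself the range of a planar random walk, so its size is known. We show that $T_n\setminus V_n$ is negligible under \eqref{M}, which replaces the use of Flatto's theorem. Section \ref{sec:general} passes to general measures and proves that \eqref{M} is necessary.

For Theorem \ref{thm:clt} this approximation is too rough, because the boundary of the range has size of order $n/\log^2n$ \cite{Ok,DGK}, the same as the fluctuations. We show that the contribution of the boundary is concentrated around its mean. Section \ref{sec:cut} reduces the word length to a sum over boxes. In Section \ref{sec:clt} we divide time into blocks, in the spirit of \cite{LG} and \cite{CGS}. The word length minus a suitable multiple of the size of the range turns out to be nearly additive over the blocks. The error comes from boxes which are reached in two blocks and left incompletely randomized by one of them, and these have total area $o(n/\log^2n)$.

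Throughout, $c$ and $C$ are positive constants which may change from line to line and depend only on $F$, $S$ and $\mu$. On $\Z^2$ and $\mathbb R^2$, $|x|$ is the maximum norm.

\section{Uniform configurations on F{\o}lner sets}\label{sec:folner}

\subsection{First observations about loops and boxes}

Connectedness in $\Z^2$ refers to the nearest neighbor graph. The boundary $\partial A$ consists of the points of $A$ with a neighbor outside $A$. Fix an integer $\rho\ge1$ such that $\{z\}\cup\supp h\subset[-\rho,\rho]^2$ for all $(z,h)\in S$.

A word $(z_1,h_1)\cdots(z_k,h_k)$ in $S$, started at $x\in\Z^2$, passes through the positions $x_i=x+z_1+\dots+z_i$ and \emph{writes} the configuration $\tau_{x_0}h_1\cdots\tau_{x_{k-1}}h_k$. It is a \emph{loop at $x$} if $x_k=x$. The least length of a loop at $x$ writing $f$ is $\ell_x(f)=l_S((0,\tau_{-x}f))$. The function $\ell_x$ is subadditive and invariant under inversion, and
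\begin{equation}\label{eq:basic}
\begin{gathered}
|\ell_x(f)-\ell_y(f)|\le C|x-y|,\qquad |l_S((z,f))-\ell_0(f)|\le C|z|,\\
l_S((z,f))\ge c\,(|z|+|\supp f|).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:join}
Let $\Gamma$ be a finite connected set containing $x,x_1,\dots,x_k$, and let $f_1,\dots,f_k$ be configurations. Their product $f$, taken in a suitable order, satisfies
\[
\ell_x(f)\le\sum_i\ell_{x_i}(f_i)+C|\Gamma|.
\]
In particular $\ell_x(f)\le C|\Gamma|$ for every $f$ supported in $\Gamma$.
\end{lemma}

\begin{proof}
Go around a spanning tree of $\Gamma$, using fixed words in $S$ for the four unit translations. At the first arrival at $x_i$, insert an optimal loop for $f_i$. For the last claim, factor $f$ into configurations supported at single sites.
\end{proof}

An \emph{$r$-box} is a set $B=o_B+\{0,\dots,r-1\}^2$ with corner $o_B\in r\Z^2$. Put $\ell_B(f)=\ell_{o_B}(f|_B)$. Then
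\begin{equation}\label{eq:box}
\ell_B(f)\le C\min\{r^2,\ r|B\cap\supp f|\},\qquad \E[\ell_B(U)]=\alpha(r)r^2.
\end{equation}
A box which meets $A$ without being contained in it contains a point of $\partial A$. Hence the number $N_r(A)$ of $r$-boxes meeting $A$ is at most $|A|/r^2+|\partial A|$. We write $d_H(f,h)$ for the number of sites where $f$ and $h$ differ.

\begin{lemma}\label{lem:grid}
There is a constant $C_0$ with the following property. If $A$ is a finite connected set containing $0$, and $f,h$ are supported in $A$, then for all $r\ge1$
\begin{align}
\ell_0(f)&\le\sum_B\ell_B(f)+C_0rN_r(A),\label{eq:sub}\\
|\ell_0(f)-\ell_0(h)|&\le C_0\bigl(r\,d_H(f,h)+|A|/r+r|\partial A|\bigr).\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
The union of the sets $\partial B$, over the $r$-boxes meeting $A$, is connected and has at most $4rN_r(A)$ points. It contains the corners of these boxes, among them $0$. Lemma \ref{lem:join}, applied to the commuting configurations $f|_B$, gives \eqref{eq:sub}. For \eqref{eq:lip}, apply \eqref{eq:sub} and \eqref{eq:box} to $f^{-1}h$.
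\end{proof}

For such a set $A$, put $\phi(A)=\E[\ell_0(U|_A)]/|A|$ and $\eta(A)=|\partial A|/|A|$. Taking expectations in \eqref{eq:sub}, and bounding by $Cr^2$ the term of each box which meets $A$ but is not contained in it, we get
\begin{equation}\label{eq:upper}
\phi(A)\le\alpha(r)+C/r+Cr^2\eta(A).
\end{equation}
The next lemma is the usual subadditivity argument, see \cite{BHH} and \cite[Section 3]{EZ}.

\begin{lemma}\label{lem:alpha}
The limit \eqref{eq:alpha} exists and belongs to $(0,\infty)$.
\end{lemma}

\begin{proof}
With $A=\{0,\dots,m-1\}^2$, inequality \eqref{eq:upper} gives $\limsup_m\alpha(m)\le\alpha(r)+C/r$ for every $r$. So the limit exists. By \eqref{eq:basic} and \eqref{eq:box}, $c\le\alpha(r)\le C$.
\end{proof}

\subsection{A random covering argument}

We recall the bounded differences inequality \cite{McD}. If $Z$ is a function of $k$ independent variables, and changing any one of them changes $Z$ by at most $b$, then
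\begin{equation}\label{eq:mcd}
\PP(|Z-\E Z|\ge t)\le2\exp\bigl(-2t^2/(kb^2)\bigr).
\end{equation}

\begin{proposition}\label{prop:folner}
For every $\epsilon>0$ there is $\delta>0$ such that every finite connected set $A\ni0$ with $|\partial A|\le\delta|A|$ satisfies
\[
\PP\Bigl(\bigl|\ell_0(U|_A)-\alpha_S|A|\bigr|>\epsilon|A|\Bigr)\le2e^{-\delta|A|}.
\]
\end{proposition}

\begin{proof}
Write $\phi=\phi(A)$ and $\eta=\eta(A)$. We first bound $\phi$ from below. Fix $t\in(0,1)$ and $r\ge1$, and let $Q=\{0,\dots,m-1\}^2$, where $m$ is a large multiple of $r$. Form a random set $\Pi$, independent of $U$, by keeping each $x$ with $x+A\subset Q$ independently with probability $t/|A|$. Call the sets $x+A$, $x\in\Pi$, \emph{tiles}.

Move each base point $x\in\Pi$ to the corner of its $r$-box, and apply Lemma \ref{lem:join} to the union of the boundaries of the $r$-boxes in $Q$. We obtain a product $h$ of the configurations $U|_{x+A}$, $x\in\Pi$, with
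\[
\ell_0(h)\le\sum_{x\in\Pi}\bigl(\ell_x(U|_{x+A})+Cr\bigr)+Cm^2/r.
\]
Since $1/|A|\le\eta$, it follows that
\begin{equation}\label{eq:tiles}
\E[\ell_0(h)]\le m^2(t\phi+Ctr\eta+C/r).
\end{equation}

It remains to write $h'=h^{-1}\cdot U|_Q$. There are three kinds of $r$-boxes $B\subset Q$.
\begin{enumerate}
\item The box meets no tile. Then $h'=U$ on $B$. For all but $O(m)$ boxes, the probability that $o_B$ lies in no tile is $(1-t/|A|)^{|A|}\le1-t+t^2$.
\item The box is contained in one tile and meets no other. Then $h'$ is trivial on $B$.
\item In the remaining case, either some tile meets $B$ without containing it, or $o_B$ lies in two tiles. At most $r^2|\partial A|$ translates of $A$ meet $B$ without containing it. So this case has probability at most $tr^2\eta+t^2$, and we use $\ell_B(h')\le Cr^2$.
\end{enumerate}
The kind of a box is independent of $U$. Apply \eqref{eq:sub} to $h'$ in $Q$, add \eqref{eq:tiles}, divide by $m^2$ and let $m\to\infty$. This gives
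\[
\alpha_S\le t\phi+(1-t)\alpha(r)+C(t^2+tr^2\eta+1/r),
\]
and therefore
\[
\phi\ge\alpha(r)-Ct-\frac{|\alpha(r)-\alpha_S|+C/r}{t}-Cr^2\eta.
\]
Choose $t$ small, then $r$ large, then $\delta$ small. Together with \eqref{eq:upper}, this shows that $|\phi-\alpha_S|\le\epsilon/3$ whenever $\eta\le\delta$.

We may arrange at the same time that $C_0(1/r+r\delta)\le\epsilon/3$. For $f$ supported in $A$, define
\[
\tilde\ell(f)=\min\{\ell_0(h)+C_0r\,d_H(f,h):\ \supp h\subset A\}.
\]
By \eqref{eq:lip}, $0\le\ell_0(f)-\tilde\ell(f)\le\epsilon|A|/3$. So on the event in the statement, $\tilde\ell(U|_A)$ differs from its mean by at least $\epsilon|A|/3$. Changing one lamp changes $\tilde\ell$ by at most $C_0r$. The claim follows from \eqref{eq:mcd}, after decreasing $\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:lln}(i) in the case of random walks with resets}\label{sec:resets}

Let $u$ be the uniform measure on $F_0$. In this section $\mu$ is non-degenerate and has the form
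\begin{equation}\label{eq:reset}
\mu=au+(1-a)\mu',\qquad 0<a<1,
\end{equation}
for some probability measure $\mu'$. This is the decomposition used in \cite[Section 4]{EZ}. Independently for each $i$, we declare step $i$ to be a \emph{reset} with probability $a$. We sample $g_i$ from $u$ if it is a reset, and from $\mu'$ otherwise. Write $g_i=(\bar g_i,f_i)$ and $X_n=(\bar X_n,\Phi_n)$.

For each $g=(\bar g,f)$ fix a connected set $T(g)$ containing $0$, the four neighbors of $0$, the point $\bar g$ and $\supp f$, with $|T(g)|\le C(1+l_S(g))$. One can take the $\rho$-neighborhood of the positions of a geodesic word. For $g\in F_0$ we take just $0$ and its neighbors. Put $\xi_i=|T(g_i)|$ and $\xi=\xi_1$. By Lemma \ref{lem:join} and \eqref{eq:basic}, $l_S(g_i)\le C\xi_i$.

For an interval $I$ of positive integers define
\begin{gather*}
R_I=\{\bar X_{i-1}:i\in I\},\qquad V_I=\{\bar X_{i-1}:i\in I,\ \text{step $i$ is a reset}\},\\
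T_I=\bigcup_{i\in I}\bigl(\bar X_{i-1}+T(g_i)\bigr).
\end{gather*}
When $I=(0,n]$ we write $R_n,V_n,T_n$. Then $V_n\subset R_n\subset T_n$, and $T_n$ is a connected set containing $0$, $\bar X_n$ and $\supp\Phi_n$. All neighbors of a point of $V_n$ lie in $T_n$, so
\begin{equation}\label{eq:bdry}
\partial T_n\subset T_n\setminus V_n.
\end{equation}

Let $\mathcal G$ be the $\sigma$-field generated by the reset times and the increments at all other times. It determines the $\xi_i$ and the sets above. The value $\Phi_n(x)$ is an ordered product of $\mathcal G$-measurable factors and of the uniform variables of the resets made at $x$. Thus, given $\mathcal G$, the lamps are independent, and those in $V_n$ are uniform.

\subsection{Facts about the range of planar random walks}

Consider a random walk on $\Z^2$ whose steps generate $\Z^2$. Denote its range by $R_n$, its transition probabilities by $p_k$, and the characteristic function of a step by $\varphi$. We use the following known results.
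\begin{itemize}
\item[(R1)] $|R_n|/\E|R_n|\to1$ almost surely. See Jain and Pruitt \cite{JP} for recurrent walks and \cite[\S4]{Sp} for transient walks.
\item[(R2)] If the walk has mean zero and finite covariance $\Sigma$, then $\E|R_n|\sim2\pi\sqrt{\det\Sigma}\,n/\log n$ (see \cite[Theorem 6.9]{LR}), and by \cite[Theorem 6.1]{LG}
\[
\frac{|R_n|-\E|R_n|}{n/\log^2n}\Longrightarrow-4\pi^2\sqrt{\det\Sigma}\,\gamma.
\]
\item[(R3)] $\operatorname{Re}(1-\varphi(\theta))\ge c|\theta|^2$ on $[-\pi,\pi]^2$. If moreover the walk has mean zero, finite covariance and $p_1(0)>0$, then the local limit theorem gives $p_k(x)\le C/k$ for all $k\ge1$ and all $x$, and $p_k(x)\ge c/k$ for $k\ge\max\{C,|x|^2\}$. See \cite[\S7]{Sp}.
\end{itemize}

Let $t_1<t_2<\dots$ be the reset times, and put $Y_0=0$, $Y_j=\bar X_{t_j}$. Then $Y$ is a random walk whose step distribution $\sum_{k\ge0}a(1-a)^k(\bar\mu')^{*k}$ dominates $a\bar\mu$. In particular its steps generate $\Z^2$. A reset does not move the walker, so
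\begin{equation}\label{eq:skeleton}
V_n=\{Y_j:\ j\ge1,\ t_j\le n\},\qquad\text{and}\qquad t_j/j\to1/a\quad\text{a.s.}
\end{equation}

For the rest of this section we assume \eqref{M}. By Wald's identities $Y$ has mean zero and covariance $\Sigma/a$. Since $a\sqrt{\det(\Sigma/a)}=\sqrt{\det\Sigma}$, facts (R1) and (R2) give
\begin{equation}\label{eq:V}
|V_n|\sim2\pi\sqrt{\det\Sigma}\,\frac n{\log n}\quad\text{a.s.}
\end{equation}

\subsection{Sites which are touched but not reset}

\begin{lemma}\label{lem:hit}
For all $k\ge0$ and $y\in\Z^2$,
\[
q_k(y):=\PP(y\notin V_k)\le C\,\frac{\log(2+|y|)}{\log(2+k)}.
\]
\end{lemma}

\begin{proof}
Let $H(y)=\sum_{0\le i<k}\PP(\bar X_i=y)$. The number of resets at $y$ in the first $k$ steps has mean $aH(y)$. Conditioned to be positive, it has mean at most $1+aH(0)$. Hence
\[
q_k(y)\le\frac{1+a(H(0)-H(y))}{1+aH(0)}.
\]
By (R3) the denominator is at least $c\log(2+k)$. Since $H(-y)\le H(0)$, Fourier inversion and (R3) give
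\begin{align*}
H(0)-H(y)&\le2H(0)-H(y)-H(-y)\\
&=\frac{2}{(2\pi)^2}\int_{[-\pi,\pi]^2}(1-\cos(y\cdot\theta))\frac{1-\varphi(\theta)^k}{1-\varphi(\theta)}\,d\theta\\
&\le C\int_{[-\pi,\pi]^2}\frac{\min\{1,|y|^2|\theta|^2\}}{|\theta|^2}\,d\theta\le C\log(2+|y|).\qedhere
\end{align*}
\end{proof}

A site touched at time $i$ lies outside $V_n$ only if both the past and the future fail to reset it. The same two-sided avoidance governs the size of the boundary of the range \cite{Ok,DGK}.

\begin{lemma}\label{lem:TV}
$|T_n\setminus V_n|/(n/\log n)\to0$ in $L^1$ and almost surely.
\end{lemma}

\begin{proof}
Reversing the order of the first $i-1$ steps shows that $V_{i-1}-\bar X_{i-1}$ has the law of $-V_{i-1}$. The set $V_{(i,n]}-\bar X_i$ has the law of $V_{n-i}$. These two sets and $g_i$ are independent, so
\[
\E|T_n\setminus V_n|\le\sum_{i=1}^n\E\sum_{y\in T(g_i)}q_{i-1}(-y)\,q_{n-i}(y-\bar g_i).
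\]
As $T(g_i)$ is connected, both $|y|$ and $|y-\bar g_i|$ are at most $\xi_i$. We apply Lemma \ref{lem:hit} for $\sqrt n<i<n-\sqrt n$ and obtain
\[
\E|T_n\setminus V_n|\le C\sqrt n+Cn\,\E\Bigl[\xi\min\Bigl\{1,\frac{\log^2\xi}{\log^2n}\Bigr\}\Bigr].
\]
After multiplication by $\log n$, the variable inside the last expectation tends to $0$ and is bounded by $\xi\log\xi$. Dominated convergence gives the claim in $L^1$.

For the almost sure statement we first treat the large steps. Let $b_i=i/\log i$ for $i\ge3$. For $x\ge5$ we have $\#\{i:b_i<x\}\le Cx\log x$ and $\sum_{i:b_i\ge x}b_i^{-2}\le C(\log x)/x$. Therefore
\[
\sum_i\PP(\xi>b_i)+\sum_ib_i^{-2}\,\E[\xi^2;\xi\le b_i]\le C\,\E[\xi\log\xi]<\infty.
\]
Put $\zeta_i=\xi_i\one\{i^{1/8}<\xi_i\le b_i\}$. By Kolmogorov's criterion and Kronecker's lemma, $\sum_{i\le n}(\zeta_i-\E\zeta_i)=o(b_n)$ almost surely. Moreover $\E\zeta_i=o(1/\log i)$, and almost surely $\xi_i\le b_i$ for all large $i$. It follows that
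\begin{equation}\label{eq:large}
\sum_{i\le n}\xi_i\one\{\xi_i>n^{1/8}\}=o(n/\log n)\quad\text{a.s.}
\end{equation}

Now let $m=\lceil\sqrt n\,\rceil$. Divide $(0,n]$ into at most $m$ intervals $I$ of length $m$, the last one possibly shorter. Let $Z_I$ be the number of points outside $V_I$ which belong to $\bar X_{i-1}+T(g_i)$ for some $i\in I$ with $\xi_i\le n^{1/8}$. Then $|T_n\setminus V_n|$ is at most $\sum_IZ_I$ plus the sum in \eqref{eq:large}. The $Z_I$ are independent and lie in $[0,mn^{1/8}]$. By the first part of the proof,
\[
\sum_I\E Z_I\le m\,\E|T_m\setminus V_m|+Cm=o(n/\log n).
\]
By \eqref{eq:mcd}, $\sum_IZ_I$ exceeds its mean by $n^{9/10}$ with probability at most $2\exp(-cn^{1/20})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}(i) for measures of the form \eqref{eq:reset}]
By \eqref{eq:bdry}, \eqref{eq:V} and Lemma \ref{lem:TV}, almost surely
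\begin{equation}\label{eq:T}
|T_n|\sim2\pi\sqrt{\det\Sigma}\,\frac n{\log n},\qquad|\partial T_n|\le|T_n\setminus V_n|=o(|T_n|).
\end{equation}
Take $U$ independent of the walk. Let $\Psi_n$ be equal to $\Phi_n$ on $V_n$, equal to $U$ on $T_n\setminus V_n$, and trivial elsewhere. Given $\mathcal G$, it is uniform on $F^{T_n}$. For $\epsilon$ and $\delta$ as in Proposition \ref{prop:folner}, the event
\[
\Bigl\{|T_n|\ge\sqrt n,\quad|\partial T_n|\le\delta|T_n|,\quad\bigl|\ell_0(\Psi_n)-\alpha_S|T_n|\bigr|>\epsilon|T_n|\Bigr\}
\]
has probability at most $2e^{-\delta\sqrt n}$. Hence $\ell_0(\Psi_n)/|T_n|\to\alpha_S$ almost surely.

By \eqref{eq:lip} and \eqref{eq:T}, $\limsup_n|\ell_0(\Phi_n)-\ell_0(\Psi_n)|/|T_n|\le C_0/r$ for every $r$. Also $|l_S(X_n)-\ell_0(\Phi_n)|\le C|\bar X_n|$, which is $o(n/\log n)$ by the law of the iterated logarithm. This proves almost sure convergence.

Finally, Lemma \ref{lem:join} gives $l_S(X_n)\le C|T_n|\le C(|R_n|+|T_n\setminus V_n|)$. The right side, divided by $n/\log n$, converges in $L^1$ by (R1), (R2), Scheff\'e's lemma and Lemma \ref{lem:TV}. So the variables $l_S(X_n)/(n/\log n)$ are uniformly integrable.
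\end{proof}

\section{The general case and necessity of the moment condition}\label{sec:general}

Let $\mu$ be any non-degenerate measure. Because of periodicity, it may happen that no convolution power of $\mu$ has the form \eqref{eq:reset}. We therefore use
\[
\tilde\mu=\bigl(\tfrac12\delta_{id}+\tfrac12\mu\bigr)^{*2k}.
\]
For $k$ large and fixed, $\tilde\mu$ charges every element of $F_0$, so it has the form \eqref{eq:reset}. It is a mixture of finitely many convolution powers of $\mu$, and it dominates a multiple of $\mu$. So it is non-degenerate, and each moment condition in our theorems holds for $\tilde\mu$ if and only if it holds for $\mu$. If $\bar\mu$ has mean zero and covariance $\Sigma$, then the projection of $\tilde\mu$ has mean zero and covariance $k\Sigma$.

We realize the $\tilde\mu$-walk as $\tilde X_j=X_{\nu_j}$. Here $\nu_j$ is a sum of $j$ independent binomial $(2k,1/2)$ variables, independent of $X$, so $\nu_j/j\to k$ almost surely. If $\mu$ has a finite first moment, then
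\begin{equation}\label{eq:timechange}
\E\bigl|l_S(X_n)-l_S(\tilde X_{\lfloor n/k\rfloor})\bigr|\le L_\mu(1)\,\E|\nu_{\lfloor n/k\rfloor}-n|=O(\sqrt n).
\end{equation}
The normalizations for the two walks agree: if $j\sim n/k$, then
\begin{equation}\label{eq:scaling}
\sqrt{\det(k\Sigma)}\,\frac j{\log^dj}\sim\sqrt{\det\Sigma}\,\frac n{\log^dn},\qquad d=1,2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
For each $\epsilon>0$, the series $\sum_n\PP(l_S(g_1)>\epsilon n/\log n)$ converges exactly when the $L\log L$-moment in \eqref{M} is finite. By the Borel--Cantelli lemmas, almost surely
\begin{equation}\label{eq:step}
\limsup_{n\to\infty}\frac{l_S(g_n)}{n/\log n}=
\begin{cases}0&\text{if this moment is finite,}\\ \infty&\text{otherwise.}\end{cases}
\end{equation}

\textbf{Sufficiency.} By Section \ref{sec:resets}, part (i) holds for $\tilde X$. Convergence in $L^1$ for $X$ follows from \eqref{eq:timechange} and \eqref{eq:scaling}. If $\nu_j\le n<\nu_{j+1}$, then $X_n$ is obtained from $\tilde X_j$ by at most $2k$ further increments. So almost sure convergence follows from \eqref{eq:scaling} and \eqref{eq:step}.

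\textbf{Necessity.} If the $L\log L$-moment is infinite, use \eqref{eq:step} and $l_S(g_n)\le l_S(X_{n-1})+l_S(X_n)$. If it is finite and $\bar\mu$ has non-zero mean, then $l_S(X_n)\ge c|\bar X_n|$ grows linearly.

It remains to consider $\bar\mu$ with infinite second moment. Since $\tilde X_j=X_{\nu_j}$ and $\nu_j\sim kj$, we may assume \eqref{eq:reset}. The walk $Y$ in \eqref{eq:skeleton} also has infinite second moment. Let $\varphi$ be the characteristic function of $Y_1$, and put $H_n=\sum_{0\le j<n}\PP(Y_j=0)$. With $\lambda=1-1/n$ and $n\ge2$,
\[
H_n\le e\sum_{j\ge0}\lambda^j\,\PP(Y_j=0)\le C\int_{[-\pi,\pi]^2}\frac{d\theta}{1/n+\operatorname{Re}(1-\varphi(\theta))}.
\]
The matrices $\Sigma_M=\E[Y_1Y_1^{\mathsf T};|Y_1|\le M]$ increase with $M$, are eventually positive definite, and have unbounded trace. Thus $\det\Sigma_M\to\infty$. For $|\theta|\le1/(2M)$ we have $\operatorname{Re}(1-\varphi(\theta))\ge\frac13\theta\cdot\Sigma_M\theta$. By (R3), the remaining $\theta$ contribute to the integral an amount bounded in $n$. Hence
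\[
\limsup_{n\to\infty}\frac{H_n}{\log n}\le\frac C{\sqrt{\det\Sigma_M}}
\]
for all large $M$, and so $H_n=o(\log n)$.

A site visited by $Y$ before time $n$ receives on average at most $H_n$ visits before that time. So the expected size of the range of $Y$ at time $n$ is at least $n/H_n$. By (R1) and \eqref{eq:skeleton}, $|V_n|/(n/\log n)\to\infty$ almost surely. Given $\mathcal G$, the lamps in $V_n$ are independently non-trivial with probability at least $1/2$. By \eqref{eq:mcd} and the Borel--Cantelli lemma, almost surely $|\supp\Phi_n|\ge|V_n|/4$ for all large $n$. We conclude by \eqref{eq:basic}.
\end{proof}

\begin{example}
Take a mixture of a simple random walk on $\Z^2\wr(\Z/2\Z)$ and a measure which does not move the walker and switches the lamp at $(j,0)$, $j\ge2$, with probability proportional to $j^{-2}\log^{-b}j$. This measure has no moment of order larger than one. By Theorem \ref{thm:lln}, $l_S(X_n)/(n/\log n)$ has a finite almost sure limit if and only if $b>2$.
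\end{example}

\section{A cutting lemma for complete generating sets}\label{sec:cut}

For the fluctuations we need a quantitative converse to \eqref{eq:sub}. For $F=\Z/2\Z$, this is essentially what the uncrossing lemma of \cite{EZ} provides. We give a proof by Euler circuits, in the manner of Karp's analysis of the planar travelling salesman problem \cite{Ka}.

\begin{lemma}[Cutting lemma]\label{lem:cut}
Assume (a) or (b) of Theorem \ref{thm:clt}. Let $D\ge r>4\rho$, and let $f$ be supported in $x+[-D,D]^2$. Then, summing over $r$-boxes,
\[
\Bigl|\ell_x(f)-\sum_B\ell_B(f)\Bigr|\le CD^2/r.
\]
\end{lemma}

\begin{proof}
Moving $x$ to the corner of its box changes $\ell_x(f)$ by at most $Cr\le CD^2/r$. After doubling $D$ and translating by an element of $r\Z^2$, we may assume $x=0$. At most $CD^2/r^2$ boxes meet $[-D,D]^2$, so the upper bound on $\ell_0(f)$ is \eqref{eq:sub}.

For the lower bound, fix an optimal loop at $0$ writing $f$. Let $\mathcal M_B$ be the unoriented multigraph on $B$ whose edges are the steps of this loop with both endpoints in $B$, and let $e_B$ be the number of its edges. Then $\sum_Be_B\le\ell_0(f)$. It suffices to prove that
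\begin{equation}\label{eq:cut}
\ell_B(f)\le e_B+Cr.
\end{equation}

Let $B^\circ$ consist of the points of $B$ at distance more than $2\rho$ from its complement. The frame $\Lambda=B\setminus B^\circ$ is connected, contains $o_B$, and has at most $Cr$ points. Every step which has an endpoint in $B^\circ$, or changes a lamp in $B^\circ$, is an edge of $\mathcal M_B$. Consequently all vertices of odd degree lie in $\Lambda$. Also every edge is connected to $\Lambda$ within $\mathcal M_B$: follow the loop, which ends at $0\notin B^\circ$, until it is outside $B^\circ$.

Take a spanning tree of $\Lambda$. Add an edge of this tree to $\mathcal M_B$ once if it splits the vertices of odd degree into two sets of odd size, and twice otherwise. The resulting multigraph has even degrees and is connected apart from isolated vertices. So it has an Euler circuit starting at $o_B$.

We turn this circuit into a word in $S$, using fixed words for the unit translations along the added edges. In case (a), an edge coming from the generator $(z,h)$ is traversed by $(z,h)$ or by $(-z,\tau_{-z}h)$, according to its direction. Both choices make the same change to the lamps, and the order of the changes is irrelevant. In case (b), an edge coming from a translation is traversed by that translation or its inverse. The steps from $F_0$ at a given site are self-loops of the multigraph, and we perform them consecutively in their original order.

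In both cases we obtain a loop at $o_B$ of length at most $e_B+Cr$. The configuration it writes agrees with $f$ on $B^\circ$ and is supported within distance $\rho$ of $B$. It therefore differs from $f|_B$ only inside a connected set of at most $Cr$ points containing $o_B$. Lemma \ref{lem:join} gives \eqref{eq:cut}.
\end{proof}

\section{Fluctuations and proof of Theorem \ref{thm:clt}}\label{sec:clt}

Throughout this section the hypotheses of Theorem \ref{thm:clt} are in force. By \eqref{eq:timechange} and \eqref{eq:scaling} we may assume that $\mu$ has the form \eqref{eq:reset}, and we use the notation of Section \ref{sec:resets}. For large $n$ put
\[
r=\bigl\lceil\exp\bigl((\log n)^{2/\beta}\bigr)\bigr\rceil,\qquad K=\lceil\log^5n\rceil,\qquad m=\lfloor n/\log^{12}n\rfloor.
\]
Then $r=n^{o(1)}$, and $r$ grows faster than any power of $\log n$. Since $\log^\beta r\ge\log^2n$ and $\E[\xi\log^\beta\xi]<\infty$,
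\begin{equation}\label{eq:tail}
n\,\E[\xi;\xi>r]=o(n/\log^2n).
\end{equation}
All boxes below are $r$-boxes, and $B^+$ denotes the union of $B$ and the eight boxes around it. We divide $(0,n]$ into \emph{blocks} $I_j=(n_{j-1},n_j]$, $1\le j\le K$, where $n_j=\lfloor jn/K\rfloor$. An interval $I$ \emph{reaches} $B$ if $R_I$ meets $B^+$, and \emph{covers} $B$ if $B\subset V_I$.

\subsection{Boxes which are reached twice and not covered}

We write $\PP_x$ for the law of the walk started at position $x$. The first part of the next lemma uses the random ordering argument of Matthews \cite{Ma}.

\begin{lemma}\label{lem:cover}
Let $B$ be a box and let $n$ be large.
\begin{itemize}
\item[(i)] For $x\in B^+$, $\PP_x(B\not\subset V_m)\le C\log^2r/\log n$.
\item[(ii)] For all $x\in\Z^2$ and all integers $0\le s<t$,
\[
\PP_x\bigl(\bar X_i\in B^+\text{ for some }i\in(s,t]\bigr)\le\frac C{r^2\log n}\sum_{s<i\le t+m}\PP_x(\bar X_i\in B^+).
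\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) List the sites of $B$ as $y_1,\dots,y_{r^2}$ in a uniformly random order, independent of the walk. Let $s_j$ be the first time by which $y_1,\dots,y_j$ have all been reset, and let $s_0=0$. These times are finite by Lemma \ref{lem:hit}. The event $s_j>s_{j-1}$ says that $y_j$ is the last of $y_1,\dots,y_j$ to receive its first reset, so it has probability $1/j$. It is determined by the order and the first $s_{j-1}$ steps. At time $s_{j-1}$ the walker is in $B^+$. By the strong Markov property and Lemma \ref{lem:hit},
\[
\PP_x(s_j-s_{j-1}>m/r^2)\le\frac1j\max_{|y|\le3r}q_{\lfloor m/r^2\rfloor}(y)\le\frac{C\log r}{j\log n}.
\]
If $B\not\subset V_m$, then $s_{r^2}>m$ and one of these events occurs. Summing over $j\le r^2$ gives (i).

(ii) By (R3), starting from any point of $B^+$, the expected number of visits to $B^+$ in $m$ steps is at least $cr^2\sum_{9r^2\le i\le m}1/i\ge cr^2\log n$. Apply the strong Markov property at the first visit to $B^+$ during $(s,t]$.
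\end{proof}

Let $\mathcal N$ be the number of pairs $(B,j)$ such that $I_j$ reaches $B$ without covering it, and some other block also reaches $B$.

\begin{lemma}\label{lem:bad}
$r^2\,\E\mathcal N=o(n/\log^2n)$.
\end{lemma}

\begin{proof}
Call $B$ \emph{exceptional} if the walker visits $B^+$ at a time within $m$ of one of $n_0,\dots,n_K$. Each site lies in nine of the sets $B^+$. So by Lemma \ref{lem:cover}(ii), the expected number of exceptional boxes is at most $9+CKm/(r^2\log n)$. Each box occurs in at most $K$ pairs. Hence exceptional boxes contribute $O(n/\log^3n)$ to $r^2\E\mathcal N$.

For a box $B$, let $A_j=A_j(B)$ be the event that $B^+$ is visited during $(n_{j-1}+m,n_j-m]$, and let $\sigma_j$ be the time of the first such visit. Let $A'_j$ be the event that $A_j$ occurs and $(\sigma_j,\sigma_j+m]$ does not cover $B$. Both events belong to the $\sigma$-field $\mathcal F_{n_j}$ generated by the first $n_j$ steps and their reset marks. If $B$ is not exceptional and $(B,j)$ is counted in $\mathcal N$, then $A'_j\cap A_k$ occurs for some $k\ne j$. It therefore suffices to bound
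\begin{equation}\label{eq:pairs}
r^2\sum_B\sum_{j<k}\bigl(\PP(A'_j\cap A_k)+\PP(A_j\cap A'_k)\bigr).
\end{equation}

By Lemma \ref{lem:cover}(i) and the strong Markov property, with $\epsilon_1=C\log^2r/\log n$,
\[
\PP(A'_j)\le\epsilon_1\PP(A_j),\qquad\PP(A_j\cap A'_k)\le\epsilon_1\PP(A_j\cap A_k)\quad(j<k).
\]
For $k>j$ the intervals $(n_{k-1}+m,n_k]$ are disjoint and lie in $(n_j+m,n]$. So Lemma \ref{lem:cover}(ii) and (R3) give
\[
\sum_{k>j}\PP(A_k\mid\mathcal F_{n_j})\le\frac C{r^2\log n}\sum_{m<i\le n}\frac{r^2}i\le\epsilon_2:=\frac{C\log\log n}{\log n}.
\]
Summing Lemma \ref{lem:cover}(ii) over boxes, we also have $\sum_B\sum_j\PP(A_j)\le Cn/(r^2\log n)$. Thus \eqref{eq:pairs} is at most
\[
2r^2\epsilon_1\epsilon_2\sum_B\sum_j\PP(A_j)\le C\,\frac{n\log\log n}{(\log n)^{3-4/\beta}}.
\]
This is $o(n/\log^2n)$ because $\beta>4$.
\end{proof}

\subsection{Comparison of the word length with the range}

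For an interval $I=(s,t]$ put
\[
Z_I=l_S(X_s^{-1}X_t)-\alpha(r)|R_I|.
\]
We use $\alpha(r)$ here instead of $\alpha_S$ because it gives an exact cancellation in covered boxes.

\begin{proposition}\label{prop:compare}
$\E\bigl|Z_{(0,n]}-\E Z_{(0,n]}\bigr|=o(n/\log^2n)$.
\end{proposition}

\begin{proof}
\textbf{Reduction to boxes.} Let $\Phi_I$ be the product, in increasing order of $i$, of the configurations $\tau_{\bar X_{i-1}}f_i$ over those $i\in I$ with $\xi_i\le r$. All resets are among these steps. Put
\[
w_I(B)=\ell_B(\Phi_I)-\alpha(r)|R_I\cap B|.
\]
We claim that
\begin{equation}\label{eq:local}
\E\Bigl|Z_I-\sum_Bw_I(B)\Bigr|\le C\bigl(r+|I|/r+|I|\,\E[\xi;\xi>r]\bigr).
\end{equation}

Let $x=\bar X_s$ and $D=r+\max_{s\le i\le t}|\bar X_i-x|$. Let $\Psi$ be the product over all $i\in I$, so that $|l_S(X_s^{-1}X_t)-\ell_x(\Psi)|\le CD$. The configurations $\Psi$ and $\Phi_I$ agree outside the sets $\bar X_{i-1}+T(g_i)$ with $i\in I$, $\xi_i>r$. Join each of these sets, and also the point $x$, by a segment of length at most $r$ to the union of the boundaries of the boxes meeting $x+[-D,D]^2$. The resulting set is connected, so Lemma \ref{lem:join} gives
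\[
|\ell_x(\Psi)-\ell_x(\Phi_I)|\le\ell_x(\Psi^{-1}\Phi_I)\le CD^2/r+C\sum_{i\in I}\xi_i\one\{\xi_i>r\}.
\]
The support of $\Phi_I$ lies in $x+[-D,D]^2$, so Lemma \ref{lem:cut} applies to it. Finally $D\le D^2/r$, and $\E D^2\le C(r^2+|I|)$ by Doob's inequality. This proves \eqref{eq:local}. By \eqref{eq:tail}, the right sides of \eqref{eq:local} for $(0,n],I_1,\dots,I_K$ add up to $o(n/\log^2n)$.

\textbf{Additivity over blocks.} The variables $w_I(B)$ have three properties.
\begin{itemize}
\item By \eqref{eq:box}, $|w_I(B)|\le Cr^2$.
\item If $I$ does not reach $B$, then $w_I(B)=0$. Indeed, a step with $\xi_i\le r$ changes lamps only within distance $r$ of $\bar X_{i-1}$.
\item If $I$ covers $B$, then $\E[w_I(B)\mid\mathcal G]=0$. Indeed, $|R_I\cap B|=r^2$, and $\Phi_I|_B$ is uniform given $\mathcal G$.
\end{itemize}
Consider
\[
\Delta(B)=w_{(0,n]}(B)-\sum_{j=1}^Kw_{I_j}(B).
\]
Since $\Phi_{(0,n]}=\Phi_{I_1}\cdots\Phi_{I_K}$, we have $\Delta(B)=0$ if at most one block reaches $B$. If at least two blocks reach $B$, the three properties bound $|\E[\Delta(B)\mid\mathcal G]|$ by $Cr^2$ times the number of blocks which reach $B$ without covering it. (When that number is zero, $(0,n]$ covers $B$ as well.) Hence
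\[
\Bigl|\E\Bigl[\sum_B\Delta(B)\Bigm|\mathcal G\Bigr]\Bigr|\le Cr^2\mathcal N.
\]

Given $\mathcal G$, the variable $\Delta(B)$ depends only on the resets made in $B$. So these variables are conditionally independent. They are bounded by $CKr^2$, and at most $9n$ boxes are reached. The conditional standard deviation of their sum is thus at most $CKr^2\sqrt n=n^{1/2+o(1)}$. With Lemma \ref{lem:bad} and \eqref{eq:local}, we conclude that
\begin{equation}\label{eq:add}
\E\Bigl|Z_{(0,n]}-\sum_{j=1}^KZ_{I_j}\Bigr|=o(n/\log^2n).
\end{equation}

\textbf{The sum over blocks.} The variable $Z_{I_j}$ is a function of the increments in $I_j$, and $|Z_{I_j}|\le C\sum_{i\in I_j}\xi_i$. By truncation we can write $Z_{I_j}=Z'_j+Z''_j$, where both terms are functions of the same increments and
\[
|Z'_j|\le C\sum_{i\in I_j}\xi_i\one\{\xi_i\le r\},\qquad|Z''_j|\le C\sum_{i\in I_j}\xi_i\one\{\xi_i>r\}.
\]
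The $Z'_j$ are independent, and $\E[(Z'_j)^2]\le C(|I_j|^2+r|I_j|)\le C(n/K)^2$. Therefore
\[
\E\Bigl|\sum_{j=1}^K(Z_{I_j}-\E Z_{I_j})\Bigr|\le\frac{Cn}{\sqrt K}+Cn\,\E[\xi;\xi>r]=o(n/\log^2n).
\]
Together with \eqref{eq:add}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
By Proposition \ref{prop:compare},
\[
\frac{l_S(X_n)-L_\mu(n)}{n/\log^2n}-\alpha(r)\,\frac{|R_n|-\E|R_n|}{n/\log^2n}\longrightarrow0\quad\text{in }L^1.
\]
Since $\alpha(r)\to\alpha_S$, the theorem follows from (R2).
\end{proof}

\begin{remark}
Assumptions (a) and (b) were used only in Lemma \ref{lem:cut}. For general $F$ and $S$, Proposition \ref{prop:folner} takes the place of that lemma at first order, but it gives no rate of convergence. This is why the first part of Question \ref{q} is left open.
\end{remark}

\end{document}
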